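# Conservation of zeros in the Ginzburg–Landau heat flow up to the first vortex collision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalczyk and Lamy proved that the Ginzburg–Landau heat flow on the torus, started from a fixed map with nondegenerate zeros, conserves these zeros for a time of order $\ln(1/\varepsilon)$. We prove that it conserves them at every instant until the first collision of the point-vortex system, on the time scale $\varepsilon^{-2}\ln(1/\varepsilon)$. In particular, an initial zero does not split. We also find the leading term of the energy after generation. For collisions of net degree $0$ or $\pm1$, we show that the life span is sharp and continue the description past the collision.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$ and let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. Let $u$ solve
$$\partial_tu-\varepsilon^2\Delta u=(1-|u|^2)u,\qquad u(0)=u_0\in C^1(\mathbb T^2;\mathbb R^2),$$
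where $u_0$ is independent of $\varepsilon$ and $|u_0|+|\det\nabla u_0|>0$. Let $z_1^0,\dots,z_N^0$ be the zeros of $u_0$, and put $A_j=\nabla u_0(z^0_j)$ and $d_j=\operatorname{sgn}\det A_j$. We write $\lambda=\ln(1/\varepsilon)$ and
$$V_\sigma(v)=\frac{(1-|v|^2)^2}{4\sigma^2},\qquad e_\sigma(v)=\tfrac12|\nabla v|^2+V_\sigma(v),\qquad E_\sigma(v;\Omega)=\int_\Omega e_\sigma(v).$$

### Known results

The emergence of vortices from high-energy data was posed as Problem 5 in [BOS3]. To my knowledge, the best result is that of Kowalczyk and Lamy [KL]. They prove that $u(t)$ has exactly $N$ zeros for
$$t\le T_\varepsilon=\lambda-\tfrac12\ln\lambda-C_0,$$
that $E_\varepsilon(u(t))\le C\lambda$ for $t\ge T_\varepsilon$, and that the Jacobian of $u(T_\varepsilon)$ concentrates at the $z^0_j$. Their preprint leaves open whether a zero can then split into three or more vortices.

For well-prepared data, the vortex motion law is due to Lin [L] and Jerrard–Soner [JS1]; see also [SS]. For data of energy $O(\lambda)$, collisions and splittings were analysed by Serfaty [Se] in bounded domains, under further hypotheses, and by Bethuel–Orlandi–Smets [BOS2] in the plane. Those motion laws track concentration points of the energy or the Jacobian, which do not determine the number of zeros.

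### New results

Write $x^\perp=(-x_2,x_1)$ and $\mathbf j(v)=v\times\nabla v$. Let $-\Delta G=2\pi(\delta_0-1)$ on $\mathbb T^2$, with $G(x)+\ln|x|\to0$ as $x\to0$. Lifting points to $\mathbb R^2$, set
$$\xi_0=\int_{\mathbb T^2}\mathbf j\Big(\frac{u_0}{|u_0|}\Big),\qquad \xi(a)=\xi_0-2\pi\sum_jd_j(a_j-z_j^0)^\perp,$$
$$W(a)=\pi\sum_{i\ne j}d_id_jG(a_i-a_j)+\tfrac12|\xi(a)|^2 .$$
Let $a(s)$, $0\le s<s_*\le\infty$, be the maximal solution of
$$\pi\dot a_j=-\nabla_{a_j}W(a),\qquad a_j(0)=z_j^0.\tag{1}$$

Let $T^*_\varepsilon$ be the first time at which $u(t)$ has a degenerate zero. By the implicit function theorem, the zeros form $N$ disjoint continuous curves $z_j(t)$, of degrees $d_j$, on $[0,T^*_\varepsilon)$. The constant $\gamma$ below is the usual core energy, defined in Section 2.

**Theorem 1.** Let $0<S<s_*$.

(a) For small $\varepsilon$, $T^*_\varepsilon>S\lambda/\varepsilon^2$. Thus $u(t)$ has exactly $N$ zeros, all nondegenerate, for every $t\in[0,S\lambda/\varepsilon^2]$. Moreover $z_j(s\lambda/\varepsilon^2)\to a_j(s)$ uniformly on $[0,S]$. If $N=0$, then $u(t)$ has no zero for any $t\geq0$.

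(b) Let $\kappa_j=|A_j|^2/(2|\det A_j|)\ge1$, with the Frobenius norm, and let $\beta(t)=\min\{1,\ln t/(2\lambda)\}$. Uniformly for $\lambda\le t\le S\lambda/\varepsilon^2$,
$$E_\varepsilon(u(t))=\pi\lambda\sum_j\big[\beta(t)+(1-\beta(t))\kappa_j\big]+o(\lambda).$$

(c) For $0<s<s_*$,
$$E_\varepsilon(u(s\lambda/\varepsilon^2))=N(\pi\lambda+\gamma)+W(a(s))+o(1).$$

Since $\kappa_j$ can be arbitrarily large, a newly formed vortex can carry enough energy to create many others. So the absence of splitting does not follow from the monotonicity of the energy.

**Theorem 2.** Suppose that $s_*<\infty$ and that $a(s)$ has a limit $a(s_*)$. Let $b_i\in\mathbb T^2$ be the distinct limit points, and let $D_i$ be the total degree arriving at $b_i$.

(a) If at least two vortices meet at some $b_i$ with $|D_i|\le1$, then
$$T^*_\varepsilon=(s_*+o(1))\,\varepsilon^{-2}\ln(1/\varepsilon).$$

(b) Suppose that all $|D_i|\le1$. Restart (1) at $s_*$ from the $b_i$ with $D_i\ne0$, with degrees $D_i$ and with $\xi(a(s_*))$ in place of $\xi_0$. Let $s_{**}$ be its maximal time. Then the exact count, nondegeneracy and convergence of the zeros, and the expansion in Theorem 1(c), hold for the new system on compact subsets of $(s_*,s_{**})$. This can be repeated at each later collision of the same type. If no vortex remains, $u$ has no zeros after a time $(s_*+o(1))\lambda/\varepsilon^2$.

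Theorem 2 applies, for example, when $N=2$ and the two zeros are close enough in terms of $|\xi_0|$. Then $a_1+a_2$ is constant and $\frac d{ds}|a_1-a_2|^2=-8+O(|a_1-a_2|)$. We do not treat continuation through collisions with $|D_i|\ge2$.

The proof has two main new steps. Section 3 shows that each core is generated by an eternal solution whose symmetries force it to have a single zero. Section 4 shows that a single zero persists even when the excess energy is logarithmically large. The latter result is scale invariant, so it can be applied at the scale of a hypothetical first degeneracy. Sections 6 and 7 combine it with methods from [L, JS1, BOS2, Se].

## 2. Tools

Parabolic rescalings of $u$ solve
$$\partial_tv=\Delta v+\sigma^{-2}(1-|v|^2)v.\tag{$P_\sigma$}$$
In particular, $U(t,y)=u(t,\varepsilon y)$ solves $(P_1)$ and $\tilde u(t,x)=u(t/\varepsilon^2,x)$ solves $(P_\varepsilon)$. The maximum principle gives $|u|\le M:=\max(1,\|u_0\|_\infty)$.

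Outside Section 3, a *solution* is a smooth, spatially periodic solution on $\mathbb R^2$ with $|\nabla^mv|\le C_m\sigma^{-m}$ for all $m\ge0$. Rescalings of $u|_{t\ge1}$ have this property. We consider sequences with $\sigma\to0$ and omit the index.

A *blow-up* of a sequence of time slices is a subsequential $C^2_{loc}$ limit of $v(x_\sigma+\sigma\,\cdot)$. We say that $v\to v_*$ *regularly* if $v\to v_*$, $\nabla v\to\nabla v_*$ and $V_\sigma(v)\to0$ locally uniformly.

Put $\Sigma=(\partial_iv\cdot\partial_kv)_{i,k}-e_\sigma I$. Then $\operatorname{tr}\Sigma=-2V_\sigma$, $\operatorname{div}\Sigma=v_t\cdot\nabla v$ and $\operatorname{div}\mathbf j(v)=v\times v_t$. For a time-independent weight $\eta$,
$$\frac d{dt}\int\eta\,e_\sigma=-\int\eta|v_t|^2+\int\nabla^2\eta:\Sigma.\tag2$$

We use the following published results.

**(Q) Entire solutions** [BMR, HH, M, Sh]. A bounded stationary solution of $(P_1)$ on $\mathbb R^2$ with $\int V_1<\infty$ is either a unimodular constant, or has modulus tending to $1$, degree $d\ne0$ at infinity, and $\int V_1=\pi d^2/2$. If $|d|=1$, it equals $Q=F(|y|)e^{i\theta}$ up to translation, constant phase and conjugation. Here $F>0$ on $(0,\infty)$, $F'(0)>0$ and $1-F(r)=O(r^{-2})$. The map $Q$ minimizes the energy on every disc for its own boundary values, and $E_1(Q;B_R)=\pi\ln R+\gamma+o(1)$. We put $Q_\sigma=Q(\cdot/\sigma)$.

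**(L) Lower bounds** [J, Sa]. If $v$ does not vanish on $\partial B_s$, $s\ge\sigma$, and has nonzero degree there, then $\int_{\partial B_s}e_\sigma\ge\pi/s-C\sigma/s^2$. Hence, for $r\ge\sigma$,
$$E_\sigma(v;B_r)\ge\pi\ln(r/\sigma)-C\tag3$$
if the centre is the only zero in $B_r$ and has nonzero degree. The bound (3) also holds if $|v|\ge\frac12$ on $B_r\setminus B_{r/2}$, with nonzero degree there. The constants are universal.

**(J) Jacobians** [JS2]. Suppose that maps from a fixed smooth bounded domain of $\mathbb R^3$ to $\mathbb R^2$ have energy $O(|\ln\sigma|)$. Then the $2\times2$ minors of their gradients are precompact in $(C^{0,1}_c)^*$, and the limits are measures.

**(R) Regularity** [BOS1, Theorems 1 and 2], in the version for locally bounded energy in [CC, §2.1]. Assume $E_\sigma(v(t);B_1(x))\le C|\ln\sigma|$ for all $x$ and all $t\in[t',t'']$.

- For each $\vartheta>0$ there is $\eta_1>0$ such that, for $r\ge2\sigma$, the bound $\int e_\sigma(v(t-r^2))e^{-|y-x|^2/4r^2}dy\le\eta_1\ln(r/\sigma)$ implies $|v(t,x)|\ge1-\vartheta$.
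- Suppose $v=\rho e^{i\varphi}$ with $\rho$ close enough to $1$ on a cylinder. On a smaller cylinder with the same top there is a caloric function $\Phi$ such that $|\nabla\Phi|\le C|\ln\sigma|$ and $|\nabla\varphi-\nabla\Phi|+|e_\sigma-\frac12|\nabla\Phi|^2|\le C\sigma^{c}$, with $c>0$.

Suppose also that $\sup_tE_\sigma(v(t);\Omega)=o(|\ln\sigma|)$ for an open set $\Omega$. Taking $r$ small and fixed, we obtain, locally uniformly in $(t',t'']\times\Omega$,
$$|\nabla|v||^2+V_\sigma\to0,\qquad\mathbf j(v)=\nabla\Phi+o(1).\tag4$$
If the energy in $\Omega$ is bounded, then $\nabla\Phi$ is locally bounded, and $v_t$ is locally bounded in $L^2$ by (2). A subsequence then converges regularly to an $S^1$-valued map. Its local phases are caloric, because $v\times v_t=\operatorname{div}\mathbf j(v)$.

**Lemma 2.1.** Consider time slices with $|v|\to1$ uniformly near the boundary of a disc $B$, all of whose blow-ups in $B$ are stationary.

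(i) If $v$ has a zero in $B$, then $\liminf\int_BV_\sigma\ge\pi/2$.

(ii) If $\limsup\int_BV_\sigma<\pi$, then for small $\sigma$ there is at most one zero in $B$, and it is nondegenerate.

*Proof.* By (Q), a blow-up at a zero has potential energy at least $\pi/2$. This gives (i). In case (ii), any two zeros must therefore stay within $O(\sigma)$ of each other, and the blow-up is a copy of $Q$. The only zero of $Q$ is nondegenerate, so $C^1$ convergence gives (ii). ∎

**Lemma 2.2.** If maps $v$, not necessarily solutions, converge regularly to $e^{i(\theta+\psi)}$ in $\overline{B}_r\setminus\{0\}$, with $\psi$ single-valued, then
$$\liminf\big[E_\sigma(v;B_r)-\pi\ln(r/\sigma)\big]\ge\gamma+\tfrac12\int_{B_r}|\nabla\psi|^2 .$$

*Proof.* The energy in $B_r\setminus B_s$ tends to $\pi\ln(r/s)+\frac12\int_{B_r\setminus B_s}|\nabla\psi|^2$. If $\nabla\psi\notin L^2$, apply (3) in $B_s$ and let $s\to0$.

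Otherwise choose radii $s\to0$ with $\omega_s:=s\int_{\partial B_s}|\nabla\psi|^2\to0$. On $B_{2s}\setminus B_s$, interpolate modulus and phase linearly between $v|_{\partial B_s}$ and $e^{i\alpha}Q_\sigma|_{\partial B_{2s}}$, where $\alpha$ is the mean of $\psi$ on $\partial B_s$. This costs at most $\pi\ln2+C\omega_s+o(1)$. The minimality of $Q$ gives $E_\sigma(v;B_s)\ge\pi\ln(s/\sigma)+\gamma-C\omega_s-o(1)$. Add the energy of $B_r\setminus B_s$ and let $s\to0$. ∎

The next lemma is a form of the weighted estimate of [L, JS1]. Let $Z\subset\mathbb R^2$ be a possibly empty set whose points are at mutual distances at least $10$. Put $\delta=\min(1,\operatorname{dist}(\cdot,Z))$ and
$$[v]_Z=\sup_x\int_{B_1(x)}(\delta^2+|\ln\sigma|^{-1})\,e_\sigma(v).$$

**Lemma 2.3.** For a solution on $[-3,0]$ with $\sigma\le1/3$,
$$\sup_t[v(t)]_Z+\sup_x\int_{-3}^0\!\int_{B_1(x)}\Big((\delta^2+|\ln\sigma|^{-1})|v_t|^2+V_\sigma\Big)\le C[v(-3)]_Z .$$

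*Proof.* Fix $x_0$. Choose a smooth $\omega\simeq e^{-|x-x_0|}$ that is constant on each $B_1(z)$, $z\in Z$, and satisfies $|\nabla\omega|+|\nabla^2\omega|\le C\omega$. Choose $\phi\simeq\delta^2$, bounded in $C^2$ and equal to $|x-z|^2$ on each $B_1(z)$. Let $\eta=\omega(\phi+|\ln\sigma|^{-1})$. Then $\nabla^2\eta:\Sigma=-4\omega V_\sigma$ on these discs. Elsewhere, $|\nabla^2\eta:\Sigma|+\omega V_\sigma\le C\eta e_\sigma$. Apply (2) and Gronwall's lemma. ∎

We call a sequence of solutions on $[-3,0]$ *admissible* if $\sigma\to0$ and $[v(-3)]_Z\le C$, where $Z$ may vary along the sequence. Lemma 2.3 and (R), applied to translates, then give
$$|v|\to1\ \text{ uniformly on }\{t\ge-2,\ \operatorname{dist}(x,Z)\ge r\},\quad\text{for each }r>0.\tag5$$

## 3. Formation of the cores

We use the ansatz of [C, KL]. Let
$$g(t)=e^{t\Delta}\big(u_0(\varepsilon\,\cdot)\big),\qquad H(t,X)=\frac{e^t}{\sqrt{1+(e^{2t}-1)|X|^2}},$$
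$$\bar U=H(t,g)g,\qquad w=U-\bar U,\qquad q=\varepsilon H(t,g),\qquad\mu=\varepsilon e^t .$$
Then $q\le\mu$, $|g|\le M$, $|\bar U|\le M$, $|\nabla g|\le C\varepsilon$ and $|g_t|\le C\varepsilon/\sqrt t$. Also $g(t,\cdot/\varepsilon)\to u_0$ in $C^1$, uniformly for $t\le\lambda$.

**Lemma 3.1.** There is $c_0\in(0,1)$ such that, for small $\varepsilon$ and $t\le t_0:=\lambda+\ln c_0$,
$$|w|\le C\mu^{1/2}q^{3/2}\le C\mu^2,\qquad|\nabla w|\le C\mu^2 .$$
At $t=t_0$ we also have $|\nabla w|\le Cq^{3/2}$.

*Proof.* Let $\mathcal L=\partial_t-\Delta-(1-|\bar U|^2)$. We have $H_t=(1-H^2|X|^2)H$ and $|D_X^kH|\le CH^{k+1}$ for $k=1,2$. Therefore
$$|\mathcal L\bar U|\le C_1q^2,\qquad|\mathcal Lq|\le Cq^3,\qquad|\nabla q|\le Cq^2,\qquad|\nabla\bar U|\le Cq.$$
The error satisfies $\mathcal Lw=-(2U\cdot w-|w|^2)U-\mathcal L\bar U$. Since $(2U\cdot w-|w|^2)\,U\cdot w\ge-|w|^4/8$, we get
$$\mathcal L|w|\le\tfrac18|w|^3+C_1q^2\qquad\text{where }w\ne0.$$

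Consider the barrier
$$\Theta=8C_1\exp\big(M^2(1-e^{-2t})\big)\mu^{1/2}q^{3/2}\ge8C_1q^2.$$
Since
$$1-|\bar U|^2=\frac{1-|g|^2}{1+(e^{2t}-1)|g|^2}\ge-M^2e^{-2t},$$
we have $\mathcal L\Theta\ge(\frac12-Cq^2)\Theta$. For $\mu\le c_0$ with $c_0$ small, this gives $\Theta<1$ and $\mathcal L\Theta\ge\Theta/4>\Theta^3/8+C_1q^2$. As $w(0)=0$ and all functions are periodic, $|w|$ cannot have a first contact with $\Theta$. Thus $|w|\le\Theta$.

It follows that $|(\partial_t-\Delta)w|\le C\Theta\le C\mu^2$. Duhamel's formula gives
$$|\nabla w(t)|\le C\int_0^t(t-s)^{-1/2}\varepsilon^2e^{2s}\,ds\le C\mu^2.$$
Finally, $\ln q$ is uniformly Lipschitz on $[t_0-1,t_0]\times\mathbb R^2$. Interior estimates on unit cylinders give the last assertion. ∎

Let $Y$ be the periodic zero set of $g(t_0)$. It has $N$ points $y_j$ per period, and $\varepsilon y_j\to z_j^0$. Put $\mathsf d=\min(\operatorname{dist}(\cdot,Y),1/\varepsilon)$. Nondegeneracy gives $|g(t_0)|\ge c\varepsilon\mathsf d$, so $q(t_0)\le C/(1+\mathsf d)$. Hence, at time $t_0$,
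$$e_1(U)\le\frac C{(1+\mathsf d)^2},\qquad|w|+|\nabla w|+\big|1-|U|^2\big|\le\frac C{(1+\mathsf d)^{3/2}}.\tag6$$

**Proposition 3.2.** Fix $K>0$. For small $\varepsilon$, all zeros of $u(t)$ with $t\le t_0+K$ are nondegenerate and lie within $o(1)$ of $\{z^0_j\}$. In particular, $T^*_\varepsilon-t_0\to\infty$.

*Proof.* Take a sequence of zeros $(t,p)$ of $U$ with $t\le t_0+K$. Up to a subsequence there are two cases.

*Case 1: $t-t_0\to-\infty$.* Then $\mu\to0$. From $|\bar U(t,p)|\le C\mu^2$ we get $e^t|g(t,p)|\to0$. Thus $u_0(\varepsilon p)\to0$, and at $(t,p)$
$$\nabla U=e^t(I+o(1))\nabla g+O(\mu^2)=\mu\big(\nabla u_0(\varepsilon p)+o(1)\big).$$
This matrix is invertible.

*Case 2: $t-t_0\to\tau_0\in\mathbb R$.* Suppose first that $\mathsf d(p)\to\infty$. At time $t_0+\min(\tau_0-1,0)$ we then have $q\to0$ locally uniformly around $p$. So any limit of $U(t_0+\cdot,p+\cdot)$ is a unimodular constant at that time, and remains so afterwards. This contradicts $U(t,p)=0$.

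We may therefore assume that $p-y_j$ is bounded for some $j$. The maps $U(t_0+\tau,y_j+y)$ subconverge smoothly on compact sets to a bounded eternal solution $U_\infty$ of $(P_1)$. Since $g(t_0+\tau,y_j+y)/\varepsilon\to A_jy$, Lemma 3.1 gives
$$\sup_y\left|U_\infty(\tau,y)-\frac{c_0e^\tau A_jy}{\sqrt{1+c_0^2e^{2\tau}|A_jy|^2}}\right|\le Ce^{2\tau}\qquad(\tau\le0).\tag7$$
The modulus of the difference of two solutions is a subsolution of $\partial_\tau-\Delta-1$. Two bounded solutions satisfying (7) therefore differ at time $\tau$ by at most $Ce^{2\tau'}e^{\tau-\tau'}$, for every $\tau'<\min(\tau,0)$. Letting $\tau'\to-\infty$ shows that they coincide.

After orthogonal changes of variables in the domain and the target, $A_j$ is diagonal with positive entries. By uniqueness, $U_\infty$ commutes with both coordinate reflections. Thus its component $U^i_\infty$ vanishes on $\{y_i=0\}$.

This component solves the scalar equation $f_\tau=\Delta f+(1-|U_\infty|^2)f$. On $\{y_i>0\}$, (7) and the maximum principle give $U^i_\infty(\tau)\ge-Ce^{2\tau'}e^{\tau-\tau'}$. Hence $U^i_\infty\ge0$ there. By (7), it is not identically zero at very negative times. The strong maximum principle and Hopf's lemma give, for every $\tau$, that $U^i_\infty>0$ on $\{y_i>0\}$ and $\partial_iU^i_\infty>0$ on $\{y_i=0\}$.

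So $U_\infty(\tau_0)$ vanishes only at the origin, where its gradient is diagonal and invertible. Convergence in $C^1$ finishes the proof. ∎

## 4. Persistence of a single zero

As in [BOS2, Se], we first regard a time slice as a solution of a perturbed elliptic equation.

**Lemma 4.1.** Let $v$ be time slices of solutions, and let $f=v_t$. Assume that:

- $e_\sigma(v)$ is uniformly bounded on compact subsets of $B_3\setminus\{0\}$;
- $\int_{B_2}V_\sigma\le C$ and $\sigma\|f\|_{L^2(B_2)}\to0$;
- $v$ has exactly $n_0\in\{0,1\}$ zeros in $B_2$, and any zero is nondegenerate.

Then, for each fixed $r\in(0,1]$ and with $C$ independent of $r$,
$$\big|E_\sigma(v;B_r)-n_0(\pi\ln(r/\sigma)+\gamma)\big|\le(Cr+o(1))\big(1+\|f\|^2_{L^{4/3}(B_2)}\big).$$

*Proof.* Let $n_0=1$. The zero tends to $0$. We translate it to $0$, which changes $E_\sigma(v;B_r)$ by $o(1)$.

All blow-ups in $\overline B_1$ are stationary and have finite potential energy. By (Q), a nonconstant blow-up has nonzero degree, so its centres lie within $O(\sigma)$ of the zero, and its degree is $\pm1$. After conjugating and multiplying by constant phases, we can therefore choose $R\to\infty$ so slowly that $R\sigma\to0$ and
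$$\|v(\sigma\,\cdot)-Q\|_{C^1(B_{2R})}\le R^{-3}.$$
Moreover, $\rho=|v|\to1$ uniformly on $\Omega=B_1\setminus B_{R\sigma}$.

On $\Omega$ write $v=\rho e^{i\varphi}$ with $\varphi=\theta+\psi$, where $|\psi|+\sigma|\nabla\psi|\le CR^{-3}$ on $\partial B_{R\sigma}$. Extend $\psi$ one-homogeneously to $B_{R\sigma}$. The extension has Dirichlet energy $o(1)$. Put $\Lambda=1+\|\nabla\psi\|_{L^2(B_1)}$.

Since $\|1-\rho^2\|_2\le C\sigma$ and $\||\nabla\theta|^2\|_{L^2(\Omega)}\le C/(R\sigma)$,
$$\int_\Omega|1-\rho^2||\nabla\varphi|^2=o(\Lambda^2).$$
Multiply the equation
$$\Delta\rho+\sigma^{-2}(1-\rho^2)\rho=\rho|\nabla\varphi|^2+f\cdot e^{i\varphi}$$
by $1-\rho$ and integrate over $\Omega$. The inner boundary term is $O(1/R)$, the outer one is $O(\sigma)$, and the term with $f$ is $O(\sigma\|f\|_2)$. Hence $\int_\Omega(|\nabla\rho|^2+V_\sigma)=o(\Lambda^2)$.

The disc $B_{R\sigma}$ has energy $\pi\ln R+\gamma+o(1)$, and $\nabla\theta\cdot\nabla\psi$ has zero mean on circles. Consequently
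$$E_\sigma(v;B_r)=\pi\ln(r/\sigma)+\gamma+\tfrac12\int_{B_r}|\nabla\psi|^2+o(\Lambda^2).\tag8$$

Next let $\zeta=\mathbf j(v)-\mathbf j(Q_\sigma)-\nabla\psi$. Its $L^2$ norm in $B_{R\sigma}$ is $o(1)$. On $\Omega$,
$$\zeta=(\rho^2-|Q_\sigma|^2)\nabla\theta+(\rho^2-1)\nabla\psi,$$
and the first term has $L^2$ norm $O(1/R)$. Thus $\|\zeta\|_{L^2(B_1)}=o(\Lambda)$. Since $\operatorname{div}\mathbf j(Q_\sigma)=0$,
$$\Delta\psi=v\times f-\operatorname{div}\zeta\qquad\text{in }B_1.$$

Write $\psi=\psi_1+\psi_2+\psi_3$. Here $\psi_1$ is the harmonic extension of the uniformly Lipschitz trace of $\psi$, and $\psi_2,\psi_3\in H^1_0$ correspond to the two source terms. Then
$$\|\nabla\psi_1\|_{L^2(B_r)}\le Cr,\qquad\|\nabla\psi_2\|_4\le C\|f\|_{4/3},\qquad\|\nabla\psi_3\|_2=o(\Lambda).$$
So $\Lambda\le C(1+\|f\|_{4/3})$ and $\|\nabla\psi\|_{L^2(B_r)}\le(C\sqrt r+o(1))(1+\|f\|_{4/3})$. Insert these bounds in (8).

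If $n_0=0$, then $\rho\to1$ uniformly on $B_1$. The same proof applies with $\Omega=B_1$ and without $\theta$ and $Q_\sigma$. ∎

When the hypotheses hold uniformly on a set of times, so does the conclusion: apply the lemma to a worst-case sequence of times.

**Proposition 4.2.** Let $v$ be admissible, with $0\in Z$. Suppose that $v(t)$ has exactly one zero in $B_3$, which is nondegenerate, for all $t$ in a subset of $[-2,-1]$ whose measure is bounded below by a positive constant. Then, for small $\sigma$, the same is true for **every** $t\in[-1,0]$.

Moreover, every subsequence has a further subsequence converging regularly in $[-1,0]\times(B_4\setminus\{0\})$ to $e^{i(\pm\theta+\psi)}$, with $\psi$ smooth and caloric in $[-1,0]\times B_4$. Along it, uniformly for $t\in[-1,0]$,
$$E_\sigma(v(t);B_1)=\pi|\ln\sigma|+\gamma+\tfrac12\int_{B_1}|\nabla\psi(t)|^2+o(1).\tag9$$

*Proof.* It suffices to argue along subsequences. By Lemma 2.3 and (R), and after conjugation if necessary, $v\to e^{i(\theta+\psi)}$ regularly in $[-2,0]\times(B_4\setminus\{0\})$, with $\psi$ caloric there. The degree is independent of time by (5).

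Fix a smooth radial nonincreasing $\chi$, equal to $1$ on $B_2$ and supported in $B_3$. Put $\chi_r=\chi(\cdot/r)$ and
$$X_r(t)=\int\chi_r\big(e_\sigma(v(t))-e_\sigma(Q_\sigma)\big),\qquad\mathcal D(t)=\int_{B_2}|v_t|^2.$$
By (3) and (2), we have $X_1\ge-C$ and $X_1'\le-\mathcal D+C$ on $[-2,0]$.

*Step 1: the excess energy becomes bounded.* By Lemma 2.3 and Chebyshev's inequality, there is a set $\mathcal G\subset[-2,-1]$, of measure bounded below, on which $v$ has a single nondegenerate zero and
$$\int_{B_2}\big(V_\sigma+|x|^2|v_t|^2\big)+\frac{\mathcal D}{|\ln\sigma|}\le C.$$
Taking a weak-* limit of $\mathbf 1_{\mathcal G}$, we find fixed times $-2<\alpha_1<\alpha_2<\alpha_3<-1$ such that both $\mathcal G\cap[-2,\alpha_1]$ and $\mathcal G\cap[\alpha_2,\alpha_3]$ have measure bounded below.

On $\mathcal G$, Hölder's inequality in $B_2$ gives
$$\|v_t\|_{4/3}^2\le C\int|x|^{1/2}|v_t|^2\le C\Big(\int|x|^2|v_t|^2\Big)^{1/4}\mathcal D^{3/4}\le C\mathcal D^{3/4}.$$
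By Lemma 4.1, $X_1\le C(1+\mathcal D)^{3/4}$ on $\mathcal G$.

For a large constant $C'$, the function $\tilde X=X_1+C'(1-t)$ satisfies $\tilde X\ge1$ and $\tilde X'\le-(1+\mathcal D)$. Thus $(\tilde X^{-1/3})'$ is nonnegative everywhere and at least $c>0$ on $\mathcal G$. Integrating over $[-2,\alpha_1]$ gives $\tilde X(\alpha_1)\le C$, whatever the size of $\tilde X(-2)$. Therefore
$$\sup_{[\alpha_1,0]}X_1\le C,\qquad\int_{\alpha_1}^0\mathcal D\le C.\tag{10}$$

*Step 2: the limit phase is smooth.* By (10), Lemma 2.2 and lower semicontinuity, $\nabla\psi$ and $\psi_t$ lie in $L^2((\alpha_1,0)\times B_1)$. A point has zero $H^1$ capacity in the plane, so $\psi_t=\Delta\psi$ holds across $x=0$. Hence $\psi$ is smooth on $[\alpha_2,0]\times B_4$.

*Step 3: no excess remains in the core.* By (10), choose $\tau\in\mathcal G\cap[\alpha_2,\alpha_3]$ with $\mathcal D(\tau)\le C$. Fix $r\le1/3$. Integrating Lemmas 4.1 and 2.2 over radii gives
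$$X_r(\tau)\le Cr+o(1),\qquad X_r(t)\ge-o(1),$$
where $t$ is any sequence of times in $[-1,0]$. Uniformly on $[\alpha_2,0]$, regular convergence gives
$$\int\nabla^2\chi_r:\Sigma\ \longrightarrow\ -\int\psi_t\,\nabla\chi_r\cdot\nabla\psi=O(r),$$
because $\nabla\chi_r\cdot\nabla\theta=0$. By (2),
$$|X_r(t)|+\int_{\alpha_3}^t\!\int\chi_r|v_t|^2\le Cr+o(1).\tag{11}$$
Use regular convergence on the support of $1-\chi_r$, and then let $r\to0$. This proves (9).

*Step 4: counting zeros.* The integral $\iint|v_t|^2$ is invariant under parabolic scaling. Since $r$ in (11) is arbitrary, every blow-up of $v(t)$ at points tending to $0$ is stationary. The other blow-ups in $B_3$ are unimodular constants.

Following an idea of del Pino and Felmer [dPF], apply Lemma 2.2 to $v(t)$ with $2\sigma$ in place of $\sigma$, and subtract the result from (9):
$$\tfrac34\int_{B_1}V_\sigma=E_\sigma(v(t);B_1)-E_{2\sigma}(v(t);B_1)\le\pi\ln2+o(1).$$
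Since $\frac43\ln2<1$, Lemma 2.1 and (5) show that there is at most one zero in $B_3$, and that it is nondegenerate. A zero exists because the degree is one. ∎

## 5. Times up to order $\varepsilon^{-2}$

Fix $r_0\in(0,1)$ so small that the points of $\varepsilon Y$ are at mutual distances at least $10r_0$. Put $t_1=t_0+3r_0^2/\varepsilon^2$. For $3\le R\le r_0/\varepsilon$ define
$$v^R(t,x)=U(t_0+R^2(t+3),Rx),\qquad\sigma=1/R,\qquad Z=Y/R.$$
By (6), $e_\sigma(v^R(-3))\le C(\sigma+\delta)^{-2}$. Hence
$$[v^R(-3)]_Z\le C\qquad\text{uniformly in }R\text{ and }\varepsilon.\tag{12}$$

**Proposition 5.1.** For small $\varepsilon$ we have $T^*_\varepsilon>t_1$. Moreover $z_j(t)\to z_j^0$ uniformly on $[0,t_1]$.

*Proof.* Suppose $T^*_\varepsilon\le t_1$ along a sequence. Define $R$ by $3R^2=T^*_\varepsilon-t_0$. Proposition 3.2 gives $R\to\infty$, so $v^R$ is admissible.

We first check the degrees. Translate $y_j/R$ to $0$ and let $\mathcal A=B_2\setminus B_1$. By Lemma 2.3, $v^R$ is bounded in $L^\infty_tH^1(\mathcal A)\cap H^1_tL^2(\mathcal A)$. A subsequence converges in $C([-3,0];L^2(\mathcal A))$ to a map $v_*$ that is weakly continuous in $H^1(\mathcal A)$. So $\int_{\mathcal A}\mathbf j(v_*(t))\cdot\nabla\theta$ is continuous in $t$. This integral is $2\pi\ln2$ times the degree, and at $t=-3$ the degree is $d_j$ by (6). Thus $v^R(t)$ has degree $d_j$ around $y_j/R$ for $t\in[-2,0]$.

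For $t\in[-2,-1]$ there are exactly $N$ zeros per period, all nondegenerate, because the corresponding times precede $T^*_\varepsilon$. Each of the $N$ discs $B_3(y_j/R)$ contains at least one zero, and hence exactly one. By Proposition 4.2 and (5), all zeros of $v^R(0)$ are nondegenerate. This contradicts the definition of $T^*_\varepsilon$.

The location of the zeros follows from Proposition 3.2 when $t-t_0$ is bounded above, and from (5) when $t-t_0=3R^2\to\infty$. ∎

The same argument now shows that Proposition 4.2 applies to $v^R$ for every sequence $R\to\infty$ with $R\le r_0/\varepsilon$. Taking $R=r_0/\varepsilon$ gives
$$E_\varepsilon(u(t))\le\pi N\lambda+C\qquad\text{for }t\ge t_1-r_0^2/\varepsilon^2.\tag{13}$$

**Proof of Theorem 1(b) for $t\le t_1$.** Let $R=\max(3,\sqrt{(t-t_0)/3})$. Then
$$E_1(U(t);B_R(y_j))=\pi\ln R+O(1).$$
This is trivial for bounded $R$, and follows from (9) when $R\to\infty$.

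Choose $0\le\zeta\in C_c^\infty((1,2))$ with $\int\zeta(s)\,ds/s=1$, and put
$$I_j(\ell)=\int\zeta(|y-y_j|/\ell)\,e_1(U(t))\,dy.$$
By (12) and Lemma 2.3, $I_j\le C$ on $[R,r_0/\varepsilon]$, and
$$E_\varepsilon(u(t))=\sum_j\Big(\pi\ln R+\int_R^{r_0/\varepsilon}I_j(\ell)\frac{d\ell}\ell\Big)+O(1).\tag{14}$$

Suppose that $\ell/R\to\infty$ and $\varepsilon\ell\to0$. Then $g(t_0,y_j+\ell x)/(\varepsilon\ell)\to A_jx$ in $C^1_{loc}$. By (6), $U(t_0,y_j+\ell x)$ converges regularly to $A_jx/|A_jx|$ away from $0$.

For $v^\ell$, the time $t$ corresponds to $-3+o(1)$. Over this short interval, (2) and Lemma 2.3 show that the $\zeta$-weighted energy increases by at most $o(1)$. They also show that the map changes by $o(1)$ in $L^2$ on the annulus, so lower semicontinuity gives the matching lower bound. With $p_1,p_2$ the singular values of $A_j$, we obtain
$$I_j(\ell)\to\frac12\int_0^{2\pi}\frac{p_1^2p_2^2\,d\theta}{(p_1^2\cos^2\theta+p_2^2\sin^2\theta)^2}=\pi\frac{p_1^2+p_2^2}{2p_1p_2}=\pi\kappa_j.$$
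The integral in (14) is therefore $\pi\kappa_j(\lambda-\ln R)+o(\lambda)$. Finally, $\ln R=\beta(t)\lambda+O(\ln\lambda)$. ∎

## 6. The slow time scale

From now on we use $\tilde u$ and its time variable, so the slow time is $s=t/\lambda$.

Consider an integrable field on $\mathbb T^2$ with curl $2\pi\sum d_j\delta_{b_j}$, continuous away from the $b_j$. Represent the $b_j$ in the interior of a unit square. Let $2\pi n$ be the vector of circulations along its horizontal and vertical sides. By the theorems of Stokes and Fubini, the mean of the field is
$$2\pi\Big(n-\sum d_jb_j^\perp\Big).\tag{15}$$
Put $\xi^\varepsilon(t)=\int\mathbf j(\tilde u/|\tilde u|)$. By (15) and homotopy invariance, $\xi^\varepsilon+2\pi\sum d_jz_j^\perp$ is constant as long as the zeros are nondegenerate.

For a configuration $b$, define
$$\mathbf j_b=\xi(b)-\sum d_j\nabla^\perp G(\cdot-b_j),\qquad\Sigma_b=\mathbf j_b\otimes\mathbf j_b-\tfrac12|\mathbf j_b|^2I.$$
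Integration by parts gives
$$\tfrac12\int_{\mathbb T^2\setminus\bigcup B_r(b_j)}|\mathbf j_b|^2=\pi N\ln(1/r)+W(b)+o(1)\qquad(r\to0).\tag{16}$$
If $\eta$ is affine near $b_j$ and vanishes near the other points, then
$$\int\nabla^2\eta:\Sigma_b=-\nabla\eta(b_j)\cdot\nabla_{b_j}W(b).\tag{17}$$
Indeed, $\Sigma_b$ is divergence free away from the points. On $\partial B_r(b_j)$, with outer normal $\nu$, we have $\mathbf j_b=d_j\nu^\perp/r+h+O(r)$, where $h=\xi(b)-\sum_{i\ne j}d_i\nabla^\perp G(b_j-b_i)$. Hence $\int_{\partial B_r}\Sigma_b\nu\to2\pi d_jh^\perp=\nabla_{b_j}W$.

The next proposition allows any initial points, degrees $\pm1$ and vector $\xi_0$ in (1).

**Proposition 6.1.** Suppose that, on an interval $[\tau_\varepsilon-c,\tau_\varepsilon]$ with $c>0$ fixed:

- $\tilde u$ has exactly $N$ zeros, nondegenerate and of degrees $d_j$, which converge uniformly to the $a_j(0)$;
- $E_\varepsilon(\tilde u)\le\pi N\lambda+C$ and $\xi^\varepsilon(\tau_\varepsilon)\to\xi_0$.

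Then, for $S<s_*$ and small $\varepsilon$, the zeros stay nondegenerate on $[\tau_\varepsilon,\tau_\varepsilon+S\lambda]$, and $z(\tau_\varepsilon+s\lambda)\to a(s)$ uniformly on $[0,S]$. Locally uniformly for $s\in(0,s_*)$,
$$E_\varepsilon(\tilde u(\tau_\varepsilon+s\lambda))=N(\pi\lambda+\gamma)+W(a(s))+o(1).$$
If $N=0$, there are no zeros for any $t\ge\tau_\varepsilon$.

*Proof.* Choose $r_1$ with $3r_1^2<c$ such that, for $s\le S$, the $a_j(s)$ and their periodic translates are at mutual distances at least $12r_1$. Let $[\tau_\varepsilon,\bar t)$, with $\bar t\le\tau_\varepsilon+S\lambda$, be the maximal interval on which the zeros are nondegenerate and $|z_j(t)-a_j((t-\tau_\varepsilon)/\lambda)|<r_1$.

*Energy bounds.* On $[\tau_\varepsilon-c,\bar t)$, apply (3) around each zero. Each $B_{r_1}(z_j)$ then has energy $\pi\lambda+O(1)$. For $r\le r_1$, the energy outside $\bigcup B_r(z_j)$ is at most $\pi N\ln(1/r)+C$. Integrating the last bound in $r$ shows that, for Lipschitz $\eta$,
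$$\Big|\int\eta\,e_\varepsilon-\pi\lambda\sum_j\eta(z_j)\Big|\le C\|\eta\|_{W^{1,\infty}}.\tag{18}$$
Also $\int_{\tau_\varepsilon-c}^{\bar t}\int|\tilde u_t|^2\le C$.

*Nondegeneracy.* Take any sequence $t'\in[\tau_\varepsilon,\bar t]$. Let $v(t,x)=\tilde u(t'+r_1^2t,r_1x)$, and let $Z$ be the zero set of $v(-3)$. By (18), $v$ is admissible.

For $t\in[-3,-1]$, every fixed disc centred at a zero carries unbounded energy, by (3). So Lemma 2.3 keeps the zeros within $o(1)$ of $Z$. By continuity there is exactly one near each point of $Z$. Proposition 4.2 and (5) show that all zeros at time $t'$ are nondegenerate. This includes $t'=\bar t$. If $N=0$, the energy is bounded for all later times, and (5) applies for any $t'\ge\tau_\varepsilon$.

*The limiting field.* Call $t'$ *quiet* if $\int_{t'-r_1^2}^{t'}\int|\tilde u_t|^2\le\lambda^{-1/2}$. The other times in $[\tau_\varepsilon,\bar t]$ have total measure $O(\sqrt\lambda)$.

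Along quiet times with $z(t')\to b$, the limit of $v$ is independent of time on $[-1,0]$. Its local phases are therefore harmonic, and so are the functions $\psi$ of Proposition 4.2. Its current has divergence $0$, curl $2\pi\sum d_j\delta_{b_j}$ and, by (15), mean $\xi(b)$. Hence the current is $\mathbf j_b$. Thus $\Sigma\to\Sigma_b$ away from $b$, and (9) and (16) give
$$E_\varepsilon(\tilde u(t'))=N(\pi\lambda+\gamma)+W(b)+o(1).\tag{19}$$

*Motion.* Divide $[0,S]$ into finitely many intervals on which each $a_j$ moves by less than $r_1$. On an interval starting at $s_1$, take $\eta$ equal to a coordinate function on $B_{3r_1}(a_j(s_1))$ and supported in $B_{4r_1}(a_j(s_1))$.

The last term in (2) is bounded. At quiet times it equals $-\nabla\eta(z_j)\cdot\nabla_{a_j}W(z)+o(1)$, by (17). Integrate (2), divide by $\lambda$, and use (18). This gives, uniformly up to $\bar t$,
$$z(\tau_\varepsilon+s\lambda)=a(0)-\frac1\pi\int_0^s\nabla W\big(z(\tau_\varepsilon+s'\lambda)\big)\,ds'+o(1).$$
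Gronwall's lemma gives uniform convergence to $a$. By maximality, $\bar t=\tau_\varepsilon+S\lambda$.

The energy expansion follows from (19) and the monotonicity of the energy, using quiet times within $O(\sqrt\lambda)$ on either side. ∎

**Proof of Theorem 1.** By Proposition 5.1, (13) and (15), Proposition 6.1 applies with $\tau_\varepsilon=\varepsilon^2t_1=O(1)$. This proves (a) and (c). In the remaining range of (b), we have $\beta\to1$, and $E_\varepsilon=\pi N\lambda+O(1)$ by (18). ∎

## 7. Collisions: proof of Theorem 2

Choose $r_1$ so that the $b_i$ and their translates are at mutual distances at least $12r_1$. Put $B^i=B_{3r_1}(b_i)$. Let $\eta$ be smooth on $\mathbb T^2$, equal to $\frac12|x-b_i|^2$ on each $B^i$ and positive elsewhere. Set $m(t)=\int\eta\,e_\varepsilon$. By (2), $m'\le Cm$. Define $\mathbf j_b$ and $\Sigma_b$ using the degrees $D_i$ and the mean $\xi(a(s_*))$.

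By Proposition 6.1, (18) and a diagonal argument, there are times $t_\varepsilon=(s_*-o(1))\lambda$ with the following properties. The zeros are nondegenerate up to $t_\varepsilon$. Uniformly on $[t_\varepsilon-2\sqrt\lambda,t_\varepsilon]$, we have $z\to a(s_*)$ and $m=o(\lambda)$.

Choose $\ell$ with
$$m(t_\varepsilon)+\sqrt\lambda\ll\ell\ll\lambda.$$
Let $\bar t\le t_\varepsilon+\ell$ be maximal such that $m\le\sqrt{\ell\lambda}$ on $[t_\varepsilon,\bar t]$. Then $m=o(\lambda)$ up to time $\bar t+2$. So (4) holds away from the $b_i$, uniformly on unit time windows in $[t_\varepsilon-2\sqrt\lambda+1,\bar t+1]$. In particular, winding numbers along fixed loops avoiding the $b_i$ do not change.

**Step 1: the field away from the collision points.** We claim that $\mathbf j(\tilde u)\to\mathbf j_b$ and $\Sigma\to\Sigma_b$ locally uniformly away from the $b_i$, uniformly for $t\in[t_\varepsilon,\bar t]$. In the spirit of [BOS1, BOS2], we use a heat equation for the current.

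Take any sequence of times in this interval and translate it to $0$. Put $J=\det\nabla\tilde u$ and $K=\tilde u_t\times\nabla\tilde u$. From $\partial_t\mathbf j=2K+\nabla\operatorname{div}\mathbf j$ and $\operatorname{curl}\mathbf j=2J$ we get $\partial_tJ=\operatorname{curl}K$ and
$$(\partial_t-\Delta)(\mathbf j-\mathbf j_b)=2K-2\nabla^\perp\Big(J-\pi\sum D_i\delta_{b_i}\Big).\tag{20}$$

The space-time energy on each unit window is $O(\lambda)$. By (J), $J$ and $K$ are bounded in $(C^{0,1}_c)^*$, uniformly over these windows, and their limits are measures. Away from the $b_i$, the space-time form $\tilde u\times d\tilde u$ differs by $O(\varepsilon\lambda)$ in $L^1$ from the closed form $(\tilde u/|\tilde u|)\times d(\tilde u/|\tilde u|)$. So the limits are supported on the lines $x=b_i$, and the degrees show that $J\to\pi\sum D_i\delta_{b_i}$. Testing $\partial_tJ=\operatorname{curl}K$ with functions affine in $x$ near $b_i$ then gives $K\to0$.

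The right side of (20) is therefore uniformly bounded in $(C_c^2)^*$ on unit windows, and it tends to zero on each fixed window.

Let $\phi\in C_c^\infty((-1,1)\times\mathbb T^2;\mathbb R^2)$ have zero spatial mean. Solve $-\Psi_t-\Delta\Psi=\phi$ with $\Psi(1)=0$. Then $\Psi$ and its derivatives are $O(e^{-|t|})$ as $t\to-\infty$. Test (20) with $\Psi$, cut off near $t=-\sqrt\lambda$. The cut-off error is $O(\sqrt\lambda\,e^{-\sqrt\lambda})$. Dominated convergence in the sum over windows gives
$$\iint(\mathbf j-\mathbf j_b)\cdot\phi\to0.$$

This limit also holds for $\phi=(\phi_1(t,x_2),\phi_2(t,x_1))$ supported in strips avoiding the $b_i$. Indeed, by (15), $\mathbf j(\tilde u/|\tilde u|)$ and $\mathbf j_b$ have the same circulations along these strips. Every test field is a sum of fields of these two kinds, so $\mathbf j\to\mathbf j_b$ in distributions.

Caloric functions that converge in distributions converge locally uniformly. Hence (4) proves the claim. It also shows that $e_\varepsilon$ is locally bounded away from the $b_i$.

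**Step 2: most times have the minimal number of zeros.** By Step 1 and (2), $m'\le C$ on $[t_\varepsilon,\bar t]$. Thus $m\le C\ell\ll\sqrt{\ell\lambda}$ there, and so $\bar t=t_\varepsilon+\ell$.

We now use a parabolic Pohozaev argument, as in [BCPS]. Let $\eta_i\ge0$ equal $\frac12|x-b_i|^2$ on $B^i$ and be supported in $B_{4r_1}(b_i)$. Away from the points, $\Sigma_b$ is trace free and divergence free. Therefore
$$\int_{\mathbb T^2\setminus B^i}\nabla^2\eta_i:\Sigma_b=-\lim_{r\to0}\int_{\partial B_r(b_i)}r\,\nu\cdot\Sigma_b\nu=\pi D_i^2.$$
Integrating (2) and using $m(t_\varepsilon)=o(\ell)$, we get
$$\frac1\ell\int_{t_\varepsilon}^{\bar t}\!\int_{B^i}V_\varepsilon\le\frac\pi2D_i^2+o(1).\tag{21}$$

Outside a set of times of measure $O(1)$ we have $\|\tilde u_t\|_2^2\le\lambda$, so all blow-ups are stationary. At these times, if $|D_i|\le1$, Lemma 2.1(i) gives $\int_{B^i}V_\varepsilon\ge\frac\pi2D_i^2-o(1)$.

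Comparing with (21), we find a set $\mathcal G\subset[t_\varepsilon,\bar t]$ of measure $(1-o(1))\ell$ on which $\|\tilde u_t\|_2^2\le\lambda$ and
$$\int_{B^i}V_\varepsilon\le\frac\pi2D_i^2+\frac\pi4\qquad\text{whenever }|D_i|\le1.$$
By Lemma 2.1, for $t\in\mathcal G$ each such $B^i$ contains exactly $|D_i|$ zeros, and any such zero is nondegenerate.

Under the hypothesis of (a), one of these discs contained at least two zeros at time $t_\varepsilon$, and no zero has crossed its boundary. So a degenerate zero occurs by time $\bar t=(s_*+o(1))\lambda$. Together with Theorem 1(a), this proves (a).

**Step 3: restarting.** Assume that all $|D_i|\le1$. Put $N'=\sum|D_i|$ and $X=E_\varepsilon(\tilde u)-\pi N'\lambda$. By Step 1 and Lemma 4.1, applied in each disc,
$$X\le C_2(1+\|\tilde u_t\|_2^2)=C_2(1-X')\qquad\text{on }\mathcal G.$$
Since $X$ is nonincreasing,
$$(X(t)-C_2)_+\le C\lambda\exp\big(-|\mathcal G\cap[t_\varepsilon,t]|/C_2\big).$$
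As $\ell\gg\sqrt\lambda$, we have $X\le C$ on the second half of $[t_\varepsilon,\bar t]$.

The set $\mathcal G$ has relative measure $1-o(1)$. So we can choose $t'\in\mathcal G$ in that half, with $t'+3r_1^2\le\bar t$, such that $\mathcal G$ fills at least half of $[t'+r_1^2,t'+2r_1^2]$.

At time $t'$ there are $N'$ separated nondegenerate zeros, and the energy is at most $\pi N'\lambda+C$. Thus (18) holds at $t'$, and $\tilde u(t'+r_1^2(t+3),r_1x)$ is admissible. By Proposition 4.2 and (5), $\tilde u$ has exactly $N'$ zeros throughout $[t'+2r_1^2,t'+3r_1^2]$. They are nondegenerate and converge to the $b_i$ with $D_i\ne0$. By (15), $\xi^\varepsilon\to\xi(a(s_*))$ on this interval.

Proposition 6.1 now applies with $\tau_\varepsilon=t'+3r_1^2=(s_*+o(1))\lambda$. The only information about earlier times used in this section was Proposition 6.1 and (18), so the argument can be repeated at later collisions. This proves (b). ∎
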